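\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bs}{\mathrm{bs}}

\begin{document}
\title{A Separation of Quasigroup Isomorphism from Group Isomorphism\\ under Constant-Depth Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the isomorphism problems for groups and for quasigroups, both given by multiplication tables, and prove unconditionally that the second is strictly harder than the first under $\ACz$ Turing reductions.

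In fact, no oracle for a problem about groups suffices. Polynomial-size circuits of constant depth cannot decide quasigroup isomorphism even with gates for arbitrary isomorphism invariants of groups with distinguished elements and subgroups, or of rings. The same is true for isotopy of Latin squares and for isomorphism of Steiner triple systems.

We also show that colors cannot be removed from groups by a constant-depth construction: isomorphism of elementary abelian groups with a $2$-coloring of the elements does not reduce to isomorphism of uncolored groups.

The proof combines the self-correction of group tables with a lower bound for detecting that one random set is the image of another under a hidden linear map.
\end{abstract}

\section{Introduction}
A quasigroup is a finite set with a binary operation whose table is a Latin square, and a group is an associative quasigroup. It is natural to ask whether associativity makes isomorphism testing easier.

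For a long time the general upper bounds gave no indication that it does. Miller~\cite{Miller} observed that Tarjan's $n^{\log n+O(1)}$ algorithm for groups of order $n$ also works for quasigroups, because both have generating sets of logarithmic size. Later implementations of this algorithm by shallow circuits again apply to both problems~\cite{Wolf,CTW}. In particular, both have circuits of constant depth and quasipolynomial size~\cite{CGLW}. Some recent upper bounds do use associativity~\cite{GKL,GpIP}. However, an upper bound for one problem does not exclude a reduction from the other.

Both problems lie in $\mathsf{NP}$, so separating them under polynomial-time reductions would prove $\mathsf{P}\neq\mathsf{NP}$. Unconditional comparisons are possible under constant-depth reductions. Chattopadhyay, Tor\'an and Wagner~\cite{CTW} proved that graph isomorphism is not $\ACz$-reducible to group isomorphism, and Levet~\cite{Levet} obtained the same for Latin square isotopy and Steiner triple systems in place of groups. These proofs rest on the parity function, which reduces to graph isomorphism but not to the other problems. Since parity does not reduce to quasigroup isomorphism either, the method cannot tell groups from quasigroups. To our knowledge it has remained open whether the two problems are equivalent under $\ACz$ reductions.

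\paragraph{Contribution}
Our first contribution is that they are not.

\begin{thm}\label{thm:intro1}
Quasigroup isomorphism is not $\ACz$ Turing reducible to group isomorphism, even by non-uniform reductions.
\end{thm}

Thus groups, quasigroups and graphs give three distinct degrees, in this order. The theorem also strengthens the separation of graphs from groups in~\cite{CTW}, since quasigroup isomorphism reduces to graph isomorphism.

Our second contribution shows that the choice of the group theoretic problem is irrelevant. A \emph{group oracle gate} reads multiplication tables of groups, together with some elements and with generating sets of some subgroups, and returns any bit that is invariant under isomorphism (Definition~\ref{dfn:oracle}). Such a gate can decide isomorphism, subgroup membership or conjugacy of subgroups. It can also decide whether one group embeds into another, and it need not be computable.

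\begin{thm}\label{thm:intro2}
No family of circuits of constant depth and polynomial size with group oracle gates decides any of the following problems: isomorphism of quasigroups, isotopy of Latin squares, isomorphism of Steiner triple systems, isomorphism of Latin square graphs. This remains true if the oracle gates may also read tables of rings.
\end{thm}

The hard instances are commutative loops of exponent $2$ that are central extensions of $\mathbb{Z}_2$ by an elementary abelian group. Hardness holds on average, with distinguishing advantage at most $n^{-1+o(1)}$.

Our third contribution concerns colored groups, that is, groups with a coloring of the elements that isomorphisms have to preserve. For graphs, colors are easily replaced by gadgets. For groups there is no such construction of constant depth.

\begin{thm}\label{thm:intro3}
Isomorphism of $2$-colored elementary abelian $2$-groups is not decided by any family of circuits of constant depth and polynomial size with group oracle gates.
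\end{thm}

\paragraph{Techniques}
Two group tables on the same set that agree in most entries are isomorphic. Hence a change in the isomorphism type is visible in a randomly chosen entry. We call gates with this property \emph{stable}. To handle subgroups we also allow gates that compute joins in lattices of small height. These two kinds of gates simulate all group oracles (Theorem~\ref{thm:simulation}), and they simplify under random restrictions (Lemma~\ref{lem:restriction}).

The lower bound compares a pair $(S,\psi S)$, where $S$ is a random set of subspaces and $\psi$ is a random linear automorphism, with a pair of independent random sets. We interpolate between these distributions and follow the pairs of input bits that are matched by $\psi$ and to which a gate is sensitive. The probability of seeing many such pairs can increase from one layer to the next (Lemma~\ref{lem:weak}). A Taylor expansion at the independent distribution then restores the original bound (Lemma~\ref{lem:restore}), so the loss does not accumulate.

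\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and recalls two facts on decision trees. Section~\ref{sec:networks} introduces networks of stable gates and joins, and Section~\ref{sec:hidden} proves the lower bound for them. In Section~\ref{sec:oracles} we simulate group oracles by such networks. Section~\ref{sec:separation} combines the two results.

\paragraph{Further related work}
Grochow, Karde\c{s} and Levet~\cite{GKL} proved that depth-$2$ circuits for group isomorphism need quasipolynomial size. Whether group isomorphism lies in $\ACz$ is open~\cite{CGLW}, and we do not settle this. Regarding sequential time, a polynomial-time algorithm for groups has recently been announced~\cite{GpIP}. For quasigroups, see~\cite{QGtime} and the references there. Our results are independent of these algorithms.

Dr\'apal~\cite{Drapal} showed that close group tables are isomorphic. We need a version that controls the isomorphism, and prove it by the self-correction argument from homomorphism testing~\cite{BLR,BCLR}. Following the parts of a planted structure to which a gate is sensitive is an idea from Rossman's lower bound for cliques~\cite{Rossman}. Bounding an advantage along a path of correlated distributions, with the help of restrictions, appears in~\cite{CHHL,RazTal}.

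\section{Preliminaries}\label{sec:prelim}

\paragraph{Asymptotics}
Throughout, $n=2^m$ with $m\to\infty$, logarithms are binary and $[q]:=\{1,\dots,q\}$. Circuits and all derived objects come in families indexed by $m$. A parameter is \emph{fixed} if it does not depend on $m$. Terms $o(1)$ may depend on the family and on fixed parameters, but on nothing else.

\paragraph{Circuits}
Circuits consist of negations, AND and OR gates of unbounded fan-in, and possibly oracle gates. They are non-uniform and their size is the number of wires. An \emph{$\ACz$ Turing reduction} to a problem is a family of circuits of constant depth and polynomial size with oracle gates for that problem.

\paragraph{Quasigroups \& Designs}
Two Latin squares are \emph{isotopic} if one arises from the other by permuting rows, columns and symbols. They are \emph{paratopic} if, in addition, the roles of rows, columns and symbols may be permuted. Isomorphic quasigroups are isotopic and hence paratopic. A \emph{Steiner loop} is a commutative quasigroup with an identity element that satisfies $u(uv)=v$. The triples $\{u,v,uv\}$, for distinct non-identity elements $u,v$, form a Steiner triple system. Two Steiner loops are isomorphic if and only if their triple systems are. The \emph{Latin square graph} of a Latin square joins two cells if they share a row, a column or a symbol. For sufficiently large orders, two such graphs are isomorphic if and only if the squares are paratopic~\cite{Miller}.

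\paragraph{Decision Trees}
Let $f$ be a function on a cube $\{\pm1\}^X$ with an arbitrary finite range. We write $z^B$ for the point obtained from $z$ by flipping the variables in $B\subseteq X$, and $z^v:=z^{\{v\}}$. The block $B$ is \emph{sensitive} at $z$ if $f(z^B)\neq f(z)$. The \emph{block sensitivity} $\bs(f)$ is the largest number of disjoint blocks that are sensitive at a common point, and $D(f)$ is the least depth of a decision tree for $f$. A \emph{$p$-random restriction} independently leaves each variable free with probability $p$ and otherwise gives it a uniformly random value.

\begin{lem}[H{\aa}stad~\cite{Hastad}, see {\cite[Section 4.4]{ODonnell}}]\label{lem:switching}
If $f$ is a DNF of width at most $w$ and $\rho$ is a $p$-random restriction with $p\leq 1/5$, then $\Prob[D(f|_\rho)\geq t]\leq(5pw)^t$.
\end{lem}

The next lemma is due to Nisan~\cite{Nisan} for Boolean functions. We repeat the argument because our functions have larger ranges.

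\begin{lem}\label{lem:bs}
Every function $f$ on a cube satisfies $D(f)\leq 2\,\bs(f)^4$.
\end{lem}
\begin{proof}
Set $b:=\bs(f)$. If $B$ is a minimal sensitive block at $z$, then all its variables are sensitive at $z^B$, so $|B|\leq b$. The union of a maximal family of disjoint minimal sensitive blocks at $z$ thus has at most $b^2$ variables. The values of $z$ on these variables determine $f$, and we call them the certificate of $z$.

To evaluate $f$ at an unknown point $z$, repeat the following while the answers do not determine $f$. Choose two points that are consistent with the answers and have different values, and query the variables of their certificates. One of the two values differs from $f(z)$. The corresponding certificate contradicts that of $z$ in some variable, and this variable has not been queried before. So each round reveals a new variable of the certificate of $z$, and there are at most $b^2$ rounds.
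\end{proof}

\section{Stable Gates \& Joins}\label{sec:networks}
We work with circuits whose wires may carry arbitrary values. A \textbf{node} is a function on the input cube $\{\pm1\}^X$ with finite range.

\begin{dfn}
Let $g,f_1,\dots,f_M$ be nodes.
\begin{enumerate}
\item The node $g$ is \textbf{$L$-stable} over $f_1,\dots,f_M$ if there is a probability distribution $\lambda$ on $[M]$ such that for all inputs $z,z'$
\[
g(z)\neq g(z')\ \Longrightarrow\ \lambda(\{i\mid f_i(z)\neq f_i(z')\})\geq 1/L.
\]
\item The node $g$ is an \textbf{$L$-join} of $f_1,\dots,f_M$ if these nodes take values in a common finite lattice without chains of more than $L+1$ elements, and $g=f_1\vee\dots\vee f_M$.
\end{enumerate}
A \textbf{shallow network} consists of $n^{O(1)}$ nodes arranged in a fixed number of layers. Layer $0$ consists of the variables and the constants $0,1$. For some $L=n^{o(1)}$, every other node is $L$-stable over, or an $L$-join of, nodes in earlier layers.
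\end{dfn}

\begin{exm}\label{exm:gates}
Any function of at most $L$ nodes is $L$-stable over them, with $\lambda$ uniform. OR and AND are joins in the two lattices on $\{0,1\}$. So circuits of constant depth and polynomial size are shallow networks.
\end{exm}

\begin{lem}\label{lem:fanin}
For large $n$, the nodes of a shallow network are contained in a shallow network in which each node outside layer $0$ is also $n^{1/4}$-stable over nodes in earlier layers.
\end{lem}
\begin{proof}
Compute each join by a tree of joins of fan-in at most $n^{1/4}$. These trees have bounded depth and polynomial size. Now use Example~\ref{exm:gates} and $L\leq n^{1/4}$.
\end{proof}

\subsection{Random Restrictions}

\begin{lem}\label{lem:restriction}
For every shallow network there are $p\geq n^{-o(1)}$ and $t\leq n^{o(1)}$ such that, with probability $1-n^{-\omega(1)}$ over a $p$-random restriction $\rho$, all nodes $g$ satisfy $D(g|_\rho)\leq t$.
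\end{lem}
\begin{proof}
Let $s$ be the number of nodes. We use induction over the layers, starting with $p=t=1$. Fix a restriction under which all earlier nodes have decision trees of depth at most $t$. Let $g$ be a node of the next layer, obtained from $f_1,\dots,f_M$ with $M\leq s$.

Suppose that $g$ is $L$-stable, and let $B_1,\dots,B_b$ be disjoint sensitive blocks of the restricted function $g$ at a point $z$. Each block changes a set of nodes $f_i$ of weight at least $1/L$. Each $f_i$ is changed by at most $t$ blocks, since such a block contains a variable that the tree of $f_i$ queries on $z$. Hence $b\leq Lt$, and $D(g)\leq2(Lt)^4$ by Lemma~\ref{lem:bs}. This bound survives further restrictions.

Suppose that $g$ is an $L$-join. The restricted nodes $f_i$ together take at most $s2^t$ values. Let $\mathcal U$ be the set of joins of at most $L$ of these values, including the least element $\bot$. For $u\in\mathcal U$ and an interval $I\subseteq[M]$, the Boolean function
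\[
h_{u,I}:=\one[\,f_i\not\leq u\text{ for some }i\in I\,]
\]
is a DNF of width at most $t$. Over all joins of the layer there are at most $Z:=s^3(s2^t+1)^L$ such functions, and $\log Z\leq n^{o(1)}$. Apply a further $\frac1{10t}$-random restriction. By Lemma~\ref{lem:switching}, with probability at least $1-2^{-m^2}$ all of them have decision trees of depth at most $t':=\lceil\log Z\rceil+m^2$.

In this case we evaluate $g$ as follows. Start with $u=\bot$. While $h_{u,[M]}=1$, find an index $i$ with $f_i\not\leq u$ by binary search, evaluate $f_i$, and replace $u$ by $u\vee f_i$. The element $u$ increases at most $L$ times, so it stays in $\mathcal U$, and its final value is that of $g$. This is a decision tree of depth at most $(L+1)\bigl((\lceil\log s\rceil+1)t'+t\bigr)\leq n^{o(1)}$.

A $p$-random restriction followed by a $p'$-random one is a $pp'$-random restriction. Since the number of layers is fixed, the lemma follows.
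\end{proof}

\subsection{Relevant Variables}

\begin{dfn}
For a node $g$, an input $z$ and $k\geq0$, let $R_k(g,z)$ be the set of variables that are sensitive for $g$ at some point within Hamming distance $k$ of $z$. We regard a tuple of nodes as a single node with values in the product of the ranges. Its set $R_k$ is then the union of the sets of its entries.
\end{dfn}

\begin{lem}\label{lem:heredity}
\begin{enumerate}
\item If $z$ and $z'$ have distance at most $j$, then $R_k(g,z')\subseteq R_{k+j}(g,z)$.
\item If $R_k(g,z)\neq R_k(g,z^v)$, then $v\in R_{k+1}(g,z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is the triangle inequality. In Part 2 there are a variable $u$ and a point $y$ within distance $k$ of $z$ such that $u$ is sensitive at exactly one of $y$ and $y^v$. Then $g(y)\neq g(y^v)$ or $g(y^u)\neq g((y^u)^v)$. So $v$ is sensitive at $y$ or at $y^u$.
\end{proof}

\begin{lem}\label{lem:moments}
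Fix $j,k,\ell$. For every $\ell$-tuple $g$ of nodes of a shallow network and uniformly random $z$ we have $\E\,|R_k(g,z)|^j\leq n^{o(1)}$.
\end{lem}
\begin{proof}
By Minkowski's inequality we may assume $\ell=1$. First consider a function with a decision tree of depth $t$. The path of a point within distance $k$ of $z$ is determined by the at most $k$ steps in which the answer differs from $z$. So there are at most $(t+1)^k$ such paths. A sensitive variable is queried on the path, whence $|R_k|\leq(t+1)^{k+1}$ for such a function.

Take $p$ and $t$ from Lemma~\ref{lem:restriction}. Let $\Sigma$ contain each variable independently with probability $p$, and let $\rho$ fix the other variables as in $z$. Then $\rho$ is a $p$-random restriction. For each $v\in R_k(g,z)$ choose, independently of $\Sigma$, a set $Y_v$ of at most $k$ variables such that $v$ is sensitive at $z^{Y_v}$. If $Y_v\cup\{v\}\subseteq\Sigma$, then $v\in R_k(g|_\rho,z|_\Sigma)$. For any $j$ elements of $R_k(g,z)$ this happens simultaneously with probability at least $p^{j(k+1)}$. Therefore
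\[
p^{j(k+1)}\,\E\,|R_k(g,z)|^j\leq\E\,|R_k(g|_\rho,z|_\Sigma)|^j\leq(t+1)^{j(k+1)}+|X|^j\,n^{-\omega(1)}.\qedhere
\]
\end{proof}

\section{Detecting a Hidden Linear Map}\label{sec:hidden}
Let $V:=\F_2^m$, fix $e\in\{1,2\}$, and let $\Omega$ be the set of $e$-dimensional subspaces of $V$. For $A\subseteq\Omega$ we write $\dim A$ for the dimension of the span of its members. Note that $|A|\leq4^{\dim A}$ and $|\Omega|\leq n^2$.

Our variables are $a_x$ and $b_x$ for $x\in\Omega$. An input $z$ encodes the two sets $S:=\{x\mid a_x=1\}$ and $T:=\{x\mid b_x=1\}$.

\begin{dfn}
For $\psi\in\GL(V)$ and $\sigma\in[0,1]$, let $\mu_{\psi,\sigma}$ be the distribution in which the pairs $(a_x,b_{\psi x})$ are independent, each variable is uniform, and $a_xb_{\psi x}$ has expectation $\sigma$. We write $\Prob_\sigma$ and $\E_\sigma$ for the experiment of choosing $\psi$ uniformly and then $z$ according to $\mu_{\psi,\sigma}$.
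\end{dfn}

Under $\Prob_0$ the input is uniform and independent of $\psi$. Under $\Prob_1$ we have $T=\psi S$. For a node or tuple of nodes $g$ we define the \textbf{aligned set}
\[
A_k(g):=\{x\in\Omega\mid a_x\in R_k(g,z)\text{ and }b_{\psi x}\in R_k(g,z)\},
\]
which depends on both $z$ and $\psi$.

\subsection{Independence \& Interpolation}

\begin{lem}\label{lem:independent}
Fix a set $R$ of variables and $r\leq m$. For uniformly random $\psi$, the set $A:=\{x\mid a_x,b_{\psi x}\in R\}$ satisfies $\Prob[\dim A\geq r]\leq(3|R|)^{2r}(2/n)^r$.
\end{lem}
\begin{proof}
Let $U$ consist of the nonzero vectors in the subspaces $x$ with $a_x\in R$ or $b_x\in R$, so $|U|\leq3|R|$. If $\dim A\geq r$, there are linearly independent $u_1,\dots,u_r\in U$ whose images under $\psi$ lie in $U$. The image of a fixed independent $r$-tuple is uniformly distributed among the $\prod_{i<r}(n-2^i)\geq(n/2)^r$ independent $r$-tuples. A union bound over the tuple and its image gives the claim.
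\end{proof}

For a real function $F$ on the cube and a variable $v$, let $\partial_vF:=\frac12(F|_{v=1}-F|_{v=-1})$. For fixed $\psi$ and $W\subseteq\Omega$ set $\partial_W:=\prod_{x\in W}\partial_{a_x}\partial_{b_{\psi x}}$. The value $\partial_WF(z)$ is a signed average of $F$ over the subcube through $z$ spanned by these $2|W|$ variables. If it is nonzero, then the restriction of $F$ to this subcube is nonzero and depends on each of its variables. If $F$ takes values in $[0,1]$, then $|\partial_WF|\leq1$.

\begin{lem}\label{lem:taylor}
For all $\psi$, $\sigma$, $F$ and $J\geq1$ we have
\[
\E_{\mu_{\psi,\sigma}}F=\sum_{|W|<J}\sigma^{|W|}\,\E_{\mu_{\psi,0}}\partial_WF+\int_0^\sigma J(\sigma-\tau)^{J-1}\sum_{|W|=J}\E_{\mu_{\psi,\tau}}\partial_WF\;d\tau .
\]
\end{lem}
\begin{proof}
Write $F$ as a multilinear polynomial and let $c_U$ be the coefficient of $\prod_{x\in U}a_xb_{\psi x}$. Under $\mu_{\psi,\tau}$ this monomial has expectation $\tau^{|U|}$, and monomials not of this form have expectation $0$. So $\varphi(\tau):=\E_{\mu_{\psi,\tau}}F$ equals $\sum_Uc_U\tau^{|U|}$, and
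\[
\sum_{|W|=j}\E_{\mu_{\psi,\tau}}\partial_WF=\sum_{|U|\geq j}\binom{|U|}{j}c_U\tau^{|U|-j}=\frac{\varphi^{(j)}(\tau)}{j!}.
\]
The claim is now Taylor's formula for $\varphi$.
\end{proof}

\subsection{Passing Through a Layer}

\begin{dfn}
Let $\gamma>0$. A set $\mathcal F$ of nodes is \textbf{$\gamma$-blind} if for all fixed $k\geq0$ and $\ell,r\geq1$ we have
\[
\Prob_\sigma[\dim A_k(g)\geq r]\leq n^{-\gamma r+o(1)},
\]
uniformly over all $\sigma\in[0,1]$ and all $\ell$-tuples $g$ of nodes from $\mathcal F$.
\end{dfn}

It is important that this is required for all fixed $r$ at once. The second of the next two lemmas trades a weak bound for large $r$ against a strong bound for small $r$.

\begin{lem}\label{lem:weak}
If $\mathcal F$ is $1$-blind and every node of $\mathcal G$ is $n^{1/4}$-stable over nodes from $\mathcal F$, then $\mathcal G$ is $\frac12$-blind.
\end{lem}
\begin{proof}
Let $g$ be an $\ell$-tuple from $\mathcal G$. Averaging the distributions of its entries gives a distribution $\lambda$ on $\mathcal F$ for which $g$ is $\ell n^{1/4}$-stable. Draw $f=(f_1,\dots,f_{2r})$ with independent entries from $\lambda$, independently of $\psi$ and $z$.

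Fix $\psi$ and $z$ with $\dim A_k(g)\geq r$. Choose $x_1,\dots,x_r\in A_k(g)$, not necessarily distinct, whose span has dimension at least $r$. List the variables $a_{x_i}$ and $b_{\psi x_i}$ as $v_1,\dots,v_{2r}$. Each $v_i$ is sensitive for $g$ at some point within distance $k$ of $z$. By stability it is sensitive for $f_i$ at that point with probability at least $(\ell n^{1/4})^{-1}$. If this happens for all $i$, then $x_1,\dots,x_r\in A_k(f)$. Averaging over $\psi$ and $z$, we obtain
\[
(\ell n^{1/4})^{-2r}\,\Prob_\sigma[\dim A_k(g)\geq r]\leq\E_f\,\Prob_\sigma[\dim A_k(f)\geq r]\leq n^{-r+o(1)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:restore}
Every $\frac12$-blind set of nodes of a shallow network is $1$-blind.
\end{lem}
\begin{proof}
Fix $k,\ell,r$ and let $g$ be an $\ell$-tuple from the set. Put $J:=4^{2r}$ and $k':=k+2J+1$, and abbreviate $R':=R_{k'}(g,z)$ and $A':=A_{k'}(g)$. For each $\psi$, let $F_\psi(z)$ be the indicator of the event $\dim A_k(g)\geq r$.

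\medskip\noindent\textbf{Claim:} If $|W|\leq J$ and $\partial_WF_\psi(z)\neq0$, then $\dim A'\geq r$ and $W\subseteq A'$.

All points of the subcube that defines $\partial_WF_\psi(z)$ are within distance $2J$ of $z$. The function $F_\psi$ is nonzero at one of them, so $\dim A'\geq r$ by Part 1 of Lemma~\ref{lem:heredity}. Moreover, each variable $v$ of the subcube is sensitive for $F_\psi$ at some point $y$ of the subcube. Since $F_\psi(y)$ is determined by $R_k(g,y)$, Part 2 of that lemma gives $v\in R_{k+1}(g,y)\subseteq R'$. This proves the claim.

\medskip
Apply Lemma~\ref{lem:taylor} to $F_\psi$ and average over $\psi$. The weight $J(\sigma-\tau)^{J-1}$ has integral at most $1$, so the claim yields
\begin{equation}\label{eq:restore}
\Prob_\sigma[\dim A_k(g)\geq r]\leq\sum_{j<J}\E_0\bigl[|A'|^j\,\one[\dim A'\geq r]\bigr]+\sup_{\tau\in[0,1]}\E_\tau\bigl[|A'|^J\,\one[|A'|\geq J]\bigr].
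\end{equation}

In the first sum $\psi$ is independent of $z$. We use $|A'|\leq|R'|$ and apply Lemma~\ref{lem:independent} for each $z$. The $j$-th term is then at most
\[
(2/n)^r\,\E_0\bigl[|R'|^j(3|R'|)^{2r}\bigr],
\]
which is at most $n^{-r+o(1)}$ by Lemma~\ref{lem:moments}.

For the last term, note that $|A'|\geq J$ implies $\dim A'\geq2r$. Put $r^*:=2r+4J$. We have $|A'|\leq4^{r^*}$ unless $\dim A'\geq r^*$, and always $|A'|\leq n^2$. Hence the expectation is at most
\[
4^{r^*J}\,\Prob_\tau[\dim A'\geq2r]+n^{2J}\,\Prob_\tau[\dim A'\geq r^*].
\]
The parameters $k'$ and $r^*$ are fixed. By $\frac12$-blindness, both summands are at most $n^{-r+o(1)}$. So the same bound holds for~\eqref{eq:restore}.
\end{proof}

\begin{thm}\label{thm:hidden}
Every $\{0,1\}$-valued node $C$ of a shallow network satisfies
\[
\bigl|\Prob_1[C=1]-\Prob_0[C=1]\bigr|\leq n^{-1+o(1)}.
\]
\end{thm}
\begin{proof}
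Extend the network as in Lemma~\ref{lem:fanin}, and let $\mathcal F_i$ consist of the nodes in layers $0,\dots,i$. For an $\ell$-tuple $g$ from $\mathcal F_0$, the set $R_k(g,z)$ has at most $\ell$ elements and does not depend on $z$. So $\mathcal F_0$ is $1$-blind by Lemma~\ref{lem:independent}. Every node is $1$-stable over itself. Hence, if $\mathcal F_i$ is $1$-blind, then so is $\mathcal F_{i+1}$ by Lemmas~\ref{lem:weak} and~\ref{lem:restore}. As the number of layers is fixed, the whole network is $1$-blind.

Now apply Lemma~\ref{lem:taylor} to $C$ with $J=\sigma=1$ and average over $\psi$. If $\partial_{\{x\}}C(z)\neq0$, then $x\in A_2(C)$. So the difference in question is at most the supremum over $\tau$ of
\[
\E_\tau|A_2(C)|\leq4^2\,\Prob_\tau[\dim A_2(C)\geq1]+n^2\,\Prob_\tau[\dim A_2(C)\geq3]\leq n^{-1+o(1)}.\qedhere
\]
\end{proof}

\section{Simulating Group Oracles}\label{sec:oracles}

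\begin{dfn}\label{dfn:oracle}
A \textbf{marked group} is a group $G$ on a set $[q]$, given by its table, together with elements $g_1,\dots,g_\alpha$ and subsets $X_1,\dots,X_\beta$. Its \textbf{type} is the isomorphism class of
\[
(G,g_1,\dots,g_\alpha,\langle X_1\rangle,\dots,\langle X_\beta\rangle).
\]
Strings that do not encode a marked group are given one additional type. A \textbf{group oracle gate} reads a sequence of marked groups and returns a bit that depends only on their types. The total number of groups, elements and subsets read by one gate is at most $n^{o(1)}$.
\end{dfn}

Elements are written in binary. Subsets can be arbitrarily large, and may be given as lists or as characteristic vectors. The numbers $q,\alpha,\beta$ are prescribed for each argument of a gate. This is no loss, since a circuit can try all orders in parallel. A gate for group isomorphism reads two groups with $\alpha=\beta=0$. A gate for the Cayley group membership problem~\cite{BKLM} reads one group with $\alpha=\beta=1$.

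\subsection{Self-Correction of Group Tables}

\begin{lem}\label{lem:rigid}
Let $*$ and $\circ$ be group operations on $[q]$ whose tables differ in $\varepsilon q^2$ entries, where $\varepsilon<1/6$. Then there is an isomorphism $\varphi:([q],*)\to([q],\circ)$ that fixes every element whose rows in the two tables agree in at least $q/3$ entries.
\end{lem}
\begin{proof}
Inverses are taken with respect to $\circ$. For $x,y\in[q]$ set $\varphi_y(x):=(x*y)\circ y^{-1}$. Fix $x$, choose $y$ and $w$ independently and uniformly, and let $y':=y*w$. Then $y$ and $y'$ are independent and uniform. The pairs $(y,w)$ and $(x*y,w)$ are each uniform, so with probability at least $1-2\varepsilon$ the operations agree on both. In this case $x*y'=(x*y)\circ w$ and $y'=y\circ w$, hence $\varphi_{y'}(x)=\varphi_y(x)$.

The collision probability of a distribution is at most its largest point mass. So there is an element $\varphi(x)$ such that
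\begin{equation}\label{eq:correct}
x*y=\varphi(x)\circ y\quad\text{for more than $2q/3$ elements $y$.}
\end{equation}
Given $x$ and $x'$, we can thus choose $y$ so that the equation in~\eqref{eq:correct} holds for the three pairs $(x*x',y)$, $(x,x'*y)$ and $(x',y)$. Then
\[
\varphi(x*x')\circ y=x*(x'*y)=\varphi(x)\circ\varphi(x')\circ y,
\]
so $\varphi$ is a homomorphism. If $\varphi(x)=\varphi(x')$, then~\eqref{eq:correct} gives $x*y=x'*y$ for some $y$, so $\varphi$ is injective. Finally, if the rows of $x$ agree in at least $q/3$ entries, then $x\circ y=x*y=\varphi(x)\circ y$ for some $y$, so $\varphi(x)=x$.
\end{proof}

\begin{cor}\label{cor:stable}
Let $q^2$ nodes form the table of a group $G(z)$ on $[q]$ for every input $z$. Fix $x_1,\dots,x_h\in[q]$. Then the isomorphism class of $(G(z),x_1,\dots,x_h)$ is $6(h+1)$-stable over these nodes.
\end{cor}
\begin{proof}
Choose uniformly among $h+1$ regions, namely the whole table and the rows of $x_1,\dots,x_h$. Then choose a uniform entry of that region. By Lemma~\ref{lem:rigid}, two inputs with different isomorphism classes differ in at least a sixth of the entries of some region.
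\end{proof}

\subsection{Elements \& Subgroups}
Corollary~\ref{cor:stable} concerns fixed labels, whereas the elements and subsets read by an oracle gate depend on the input. We therefore express them in coordinates relative to a generating tuple. The tuple is taken from a fixed list, obtained as in Adleman's derandomization argument~\cite{Adleman}.

\begin{lem}\label{lem:list}
Let $h:=\lceil\log q\rceil^2+1$. There is a list of $q^3$ tuples in $[q]^h$ such that every group on $[q]$ is generated by one of them.
\end{lem}
\begin{proof}
Every subgroup of a group of order $q$ has a generating set of size at most $\log q$, so there are at most $q^{\log q}$ subgroups. A uniform tuple lies in a given proper subgroup with probability at most $2^{-h}$. Hence it generates the group with probability at least $1/2$. A random list thus fails for a given table with probability at most $2^{-q^3}$. There are at most $q^{q^2}<2^{q^3}$ tables.
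\end{proof}

\begin{thm}\label{thm:simulation}
Consider a family of circuits of constant depth and size $n^{O(1)}$ with group oracle gates. Then its output is a node of a shallow network.
\end{thm}
\begin{proof}
It suffices to compute one oracle gate from its input wires with a bounded number of layers and polynomially many nodes. For each marked group read by the gate we construct $\alpha+\beta+2$ nodes that determine its type. The output of the gate is then a function of $n^{o(1)}$ nodes, which is stable by Example~\ref{exm:gates}.

\paragraph{Validity:} The group axioms and the validity of the encoding can be tested in constant depth and polynomial size. The result is the first of our nodes. If the test fails, we replace the input by a fixed marked group of the same format. We may thus assume that the table always describes a group $G$ on $[q]$. Each entry is a function of $O(\log n)$ bits and can be added as a node. We also add an empty subset $X_0$ to the marked group.

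\paragraph{Coordinates:} For each tuple $\bar x$ in the list of Lemma~\ref{lem:list} and each $y\in[q]$, let $\theta_{\bar x,y}$ be the isomorphism class of $(G,\bar x,y)$. By Corollary~\ref{cor:stable} this node is $O(\log^2n)$-stable over the table entries. It determines whether $\bar x$ generates $G$. So with AND, OR and negation we obtain bits $s_{\bar x}$, where $s_{\bar x}=1$ exactly for the first generating tuple of the list.

Fix a set $\mathcal R$ of representatives for the isomorphism classes of groups of order $q$ with a generating $h$-tuple. If $\bar x$ generates $G$, there are a unique $P\in\mathcal R$ and a unique isomorphism $\kappa:(G,\bar x)\to P$. By uniqueness, the pair $(P,\kappa(y))$ is a function of $\theta_{\bar x,y}$.

\paragraph{Subgroups:} Consider the lattice consisting of $\bot$, $\top$ and all pairs $(P,U)$ with $P\in\mathcal R$ and $U$ a subgroup of $P$. Pairs with the same first entry are ordered by inclusion, and other pairs are incomparable. Chains have at most $\log q+3$ elements. For each subset $X_i$ and all $\bar x,y$ define a node with value
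\[
\begin{cases}
\bot&\text{if }s_{\bar x}=0,\\
(P,\langle\kappa(y)\rangle)&\text{if }s_{\bar x}=1\text{ and }y\in X_i,\\
(P,\{1\})&\text{if }s_{\bar x}=1\text{ and }y\notin X_i.
\end{cases}
\]
It is a function of $s_{\bar x}$, of $\theta_{\bar x,y}$ and of the bit indicating $y\in X_i$. The join over all $\bar x$ and $y$ is $(P,\kappa(\langle X_i\rangle))$, where $P$ and $\kappa$ belong to the first generating tuple.

\paragraph{Elements:} Use the lattice consisting of $\bot$, $\top$ and the pairwise incomparable pairs $(P,u)$ with $u$ an element of $P$. For each $g_i$ and all $\bar x,y$, define a node with value $(P,\kappa(y))$ if $s_{\bar x}=1$ and $g_i=y$, and $\bot$ otherwise. The join over all $\bar x$ and $y$ is $(P,\kappa(g_i))$.

\medskip
These $\alpha+\beta+1$ joins all refer to the same isomorphism $\kappa$, so they determine the type of the marked group.
\end{proof}

\subsection{Rings}
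We call a second operation $\cdot$ on a group \textbf{distributive} if all maps $x\mapsto x\cdot y$ and $y\mapsto x\cdot y$ are endomorphisms of the group. This includes rings and Lie rings.

\begin{cor}\label{cor:rings}
Theorem~\ref{thm:simulation} remains true if marked groups may carry a distributive operation, given by its table, that isomorphisms have to preserve.
\end{cor}
\begin{proof}
Distributivity can be tested in constant depth, so only Corollary~\ref{cor:stable} needs to be extended. We add the nodes $(x\cdot y)*w$ for all $x,y,w\in[q]$ as one further region. They are computed by table look-ups in constant depth.

Consider two structures $(*,\cdot)$ and $(\circ,\odot)$ on $[q]$. Suppose that the group tables, and also the new regions, differ in less than a fraction $\varepsilon:=1/28$ of their entries. We show that the isomorphism $\varphi$ of Lemma~\ref{lem:rigid} preserves the second operation. The proof of Corollary~\ref{cor:stable} then gives $28(h+2)$-stability.

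If $\varphi$ moves an element, then its rows differ in more than $2q/3$ entries. So $\varphi$ moves at most a fraction $3\varepsilon/2$ of the elements. For a uniform triple $(x,y,w)$, each of $x$, $y$, $w$ and $(x\cdot y)*w$ is uniform. Hence with probability more than $1-7\varepsilon=3/4$ all four are fixed by $\varphi$ and $(x\cdot y)*w=(x\odot y)\circ w$. In that case
\[
\varphi(x\cdot y)\circ w=\varphi((x\cdot y)*w)=(x\odot y)\circ w=(\varphi(x)\odot\varphi(y))\circ w.
\]
So $\varphi(x\cdot y)$ and $\varphi(x)\odot\varphi(y)$ agree on more than three quarters of all pairs. Both are homomorphisms in each argument. If they were distinct, the elements $x$ for which they agree for all $y$ would form a proper subgroup. For every other $x$ they would differ for at least half of all $y$. They would thus differ on at least a quarter of the pairs, a contradiction.
\end{proof}

\section{The Separation}\label{sec:separation}
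It remains to encode the sets of Section~\ref{sec:hidden} as quasigroups. We take $e=2$, so $|\Omega|=(n-1)(n-2)/6$.

\begin{dfn}
For $S\subseteq\Omega$ and $x,y\in V$, let $c_S(x,y):=1$ if $x$ and $y$ span a member of $S$, and $c_S(x,y):=0$ otherwise. Let $Q_S$ be the set $V\times\F_2$ with the operation
\[
(x,i)(y,j):=(x+y,\ i+j+c_S(x,y)).
\]
\end{dfn}

For $S=\emptyset$ this is an elementary abelian group. In the language of designs, each member of $S$ performs one Pasch switch in the projective Steiner triple system.

\begin{lem}\label{lem:loops}
\begin{enumerate}
\item $Q_S$ is a Steiner loop of order $2n$, and $Q_S\cong Q_{\psi S}$ for all $\psi\in\GL(V)$.
\item For independent uniform $S,T\subseteq\Omega$, the tables of $Q_S$ and $Q_T$ are paratopic with probability $2^{-\Omega(n^2)}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $c_S(0,y)=0$ and $c_S(x,y)=c_S(y,x)=c_S(x,x+y)$. So the operation is commutative, has the identity $(0,0)$ and satisfies $u(uv)=v$. The last law makes it a quasigroup. The map $(x,i)\mapsto(\psi x,i)$ is an isomorphism from $Q_S$ to $Q_{\psi S}$.

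Different sets $T$ give different tables. At most $6((2n)!)^3=2^{O(n\log n)}$ tables are paratopic to that of $Q_S$, whereas there are $2^{|\Omega|}$ choices for $T$.
\end{proof}

\begin{thm}\label{thm:main}
Let $C$ be a family of circuits of constant depth and polynomial size with group oracle gates, possibly for groups with a distributive operation. For independent uniform $S,T\subseteq\Omega$ and uniform $\psi\in\GL(V)$ we have
\[
\bigl|\Prob[C(Q_S,Q_{\psi S})=1]-\Prob[C(Q_S,Q_T)=1]\bigr|\leq n^{-1+o(1)}.
\]
In particular, for all large $m$ the circuit rejects some isomorphic pair or accepts some non-paratopic pair of Steiner loops of order $2^{m+1}$.
\end{thm}
\begin{proof}
Each bit of the tables of $Q_S$ and $Q_T$ is constant or depends on one of the variables $a_x,b_x$. By Theorem~\ref{thm:simulation} and Corollary~\ref{cor:rings}, the function $(S,T)\mapsto C(Q_S,Q_T)$ is thus a node of a shallow network. The inequality is Theorem~\ref{thm:hidden}. If $C$ made neither kind of error, then by Lemma~\ref{lem:loops} the first probability would be $1$ and the second $2^{-\Omega(n^2)}$.
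\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}]
A circuit for quasigroup isomorphism or for isotopy makes neither of the errors in Theorem~\ref{thm:main}. This excludes these two problems and proves Theorem~\ref{thm:intro1}.

The triple system of $Q_S$ has $n-1$ blocks through $(0,1)$, which do not depend on $S$. It has four more blocks for each $x\in\Omega$, which depend only on whether $x\in S$. In the Latin square graph of $Q_S$, each adjacency depends on at most two variables. So both objects can be computed from $S$ in constant depth. They are isomorphic for isomorphic loops and non-isomorphic for non-paratopic loops, and the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\begin{cor}
Under $\ACz$ Turing reductions, group isomorphism is strictly easier than quasigroup isomorphism, which is strictly easier than graph isomorphism.
\end{cor}
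\begin{proof}
Associativity can be tested in constant depth, so the first problem reduces to the second, and Theorem~\ref{thm:intro1} gives strictness. The second comparison is that of~\cite{CTW}. For Turing reductions it also follows from~\cite{CGLW}: parity reduces to graph isomorphism but has no constant-depth circuits of quasipolynomial size~\cite{Hastad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
Take $e=1$ and identify $\Omega$ with $V\setminus\{0\}$. Give the elements of $S$ one color and all other elements of the group $V$ another. The colored groups defined by $S$ and $T$ are isomorphic if and only if $T=\psi S$ for some $\psi\in\GL(V)$. This has probability $1$ under $\Prob_1$ and probability at most $2^{m^2-(n-1)}$ under $\Prob_0$. A circuit deciding it would contradict Theorems~\ref{thm:hidden} and~\ref{thm:simulation}.
\end{proof}

In particular, Theorem~\ref{thm:simulation} becomes false if oracle gates may depend on the sets $X_i$ themselves and not only on the subgroups they generate.

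\section{Conclusion}
We have shown that associativity provably lowers the complexity of isomorphism testing. A group table cannot change its isomorphism type without changing in a constant fraction of its entries, whereas the loops $Q_S$ store $\Theta(n^2)$ independent bits in separate parts of the table. No constant-depth reduction can overcome this difference, whatever question about groups it asks.

Our lower bound is superpolynomial, but we have not extracted an explicit rate. With an oracle for groups, is size $n^{\Omega(\log n)}$ still necessary at constant depth? Does the separation persist for reductions of depth $O(\log\log n)$?

Finally, our method cannot decide whether group isomorphism or Cayley group membership lies in $\ACz$. By Theorem~\ref{thm:simulation} both are computed by shallow networks, so a lower bound for them has to use a property of circuits that fails for stable gates or joins.

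\end{document}
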